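# Affine functions on Alexandrov spaces of arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every Alexandrov space with curvature bounded below, of finite or infinite dimension, embeds canonically into the product of a Hilbert space and a space with the same curvature bound. All Lipschitz affine functions come from the Hilbert factor. This answers a question of Lange and Stadler. The embedding also exists for RCD(K,N) spaces. In finite dimensions we show that every convex set is measurable, and consequently that every affine function is Lipschitz.

## 1. Introduction

Geodesics are minimizing and have constant speed. A function is *affine* if its restriction to every geodesic is affine. An *Alexandrov space* is a complete geodesic space of curvature $\ge\kappa$ for some $\kappa$. We assume neither local compactness nor separability.

### Previous results

Alexander and Bishop [AB] obtained splittings from affine functions, assuming geodesic completeness or absence of boundary. For spaces containing a line, splitting theorems are due to Mitsuishi [M] in infinite-dimensional nonnegative curvature and to Gigli [G] for RCD(0,N) spaces.

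In general one can only expect an embedding $X\to Y\times H$ with $H$ a Hilbert space. Lytchak and Schroeder [LySc] constructed it for CAT($\kappa$) spaces and controlled the curvature of $Y$ when $\kappa=0$.

For lower curvature bounds, the best result known to me is that of Lange and Stadler [LaSt, Theorems 1.2–1.4]. For *finite-dimensional* Alexandrov spaces they construct the embedding, show that $Y$ inherits the curvature bound, and prove that *measurable* affine functions are Lipschitz. They ask whether their results hold in infinite dimensions. They also record two questions of Lytchak: is a dense convex set measurable, and is its complement null?

### New results

**Theorem A.** *Let $X$ be an Alexandrov space of any dimension, or a locally compact RCD$(K,\infty)$ space with full support. There are a geodesic space $Y$, a Hilbert space $H$ and an isometric embedding $i=(\pi,F):X\to Y\times H$ such that:*

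*(a) $\pi$ is surjective.*

*(b) The Lipschitz affine functions on $X$ are exactly the functions $\langle F,h\rangle+c$ with $h\in H$, $c\in\mathbb R$. Every Lipschitz affine function on $Y$ is constant.*

*(c) Every isometry of $X$ extends uniquely to an isometry of $Y\times H$.*

*(d) On every nonempty open set, $\langle F,h\rangle$ has optimal Lipschitz constant $|h|$.*

*These properties determine the embedding up to isometries of the factors.*

**Theorem B.** *If $X$ is an Alexandrov space of curvature $\ge\kappa$, of any dimension, then the completion of $Y$ is a complete length space of curvature $\ge\kappa$.*

Call a set *convex* if any two of its points are joined by some geodesic inside it.

**Theorem C.** *Let $X$ be an $n$-dimensional Alexandrov space, $n<\infty$. Every convex set $S\subset X$ is $\mathcal H^n$-measurable; in fact, $S$ or $\bar S\setminus S$ is null. Every affine function on $X$ is Lipschitz.*

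Thus in finite dimensions (b) holds for all affine functions. Theorem C answers Lytchak's first question. I do not decide whether a dense convex set can be null.

Two finite-dimensional conclusions of [LaSt] cannot be extended. For the Hilbert cube $\prod_j[0,2^{-j}]\subset\ell^2$, the embedding is the inclusion, which is nowhere open. So (d) replaces the openness statement of [LaSt]. On the same cube, $\sum x_j$ is continuous and affine but not Lipschitz.

The cube also shows the main difficulty. The function $\sum x_j/j$ attains its Lipschitz constant on no geodesic, so the local product structure used in [LaSt] is unavailable. We use the construction of $F$ and $Y$ from [LySc], but justify it by gradient flows. Theorem B requires a separate argument, which changes the shape of an almost extremal triangle while keeping it almost extremal.

## 2. Standard facts

We use the following facts about Alexandrov spaces of any dimension [AKP, BGP].

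- The comparison angle at the vertex of a hinge does not decrease when the legs are shortened. Its limit is the angle of the hinge. Hence the distance between the endpoints is at most that in the model hinge (*hinge comparison*).
- Adjacent angles sum to $\pi$. The three angles between three geodesics from a point sum to at most $2\pi$.
- Curvature $\ge\kappa$ is equivalent to the *four-point condition*: the three comparison angles at one point of a quadruple sum to at most $2\pi$.
- For $\kappa=-k^2<0$, it is also equivalent to the distributional inequality $h''\le k^2v^2h$ for all $h=\cosh(k\,d(z,\gamma))$, where $\gamma$ is a geodesic of speed $v$. The local versions are equivalent as well.
- A complete length space that locally has curvature $\ge\kappa$ has it globally.

We say that a complete geodesic space satisfies **(EVI)** if, for each Lipschitz affine $f$ and each point $x$, there is a continuous curve $(x_s)_{s\ge0}$ with $x_0=x$ and
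$$
d^2(x_{s'},y)\le d^2(x_s,y)+2\int_s^{s'}\big(f(x_u)-f(y)\big)\,du
\qquad(s\le s',\ y\in X).\tag{1}
$$
We call it the *$f$-flow* of $x$.

In an Alexandrov space of any dimension, gradient curves of Lipschitz concave functions exist for all positive times and satisfy (1); see the chapter on gradient flow in [AKP], and also [P]. On locally compact RCD$(K,\infty)$ spaces, Sturm [S] proves the existence of curves satisfying (1) for every continuous concave $f$ with at most quadratic growth from above. So both classes in Theorem A satisfy (EVI).

## 3. The embedding

We prove Theorem A for every complete geodesic space $X$ satisfying (EVI). Assume that $X$ is not a point.

Let $\mathcal A$ be the Banach space of Lipschitz affine functions modulo constants, normed by the optimal Lipschitz constant. Put
$$L_f(x)=\sup_{y\ne x}\frac{(f(y)-f(x))^+}{d(x,y)}.$$
The supremum can be computed in any neighbourhood of $x$. The function $L_f$ is lower semicontinuous, $\sup L_f=\|f\|$, and $|L_f-L_g|\le\|f-g\|$.

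Taking $y=x$ in (1) and integrating the resulting inequality gives $d(x_s,x)\le sL_f(x)$. Hence flow curves are $\|f\|$-Lipschitz, and $f(x_s)-f(x)\le sL_f^2(x)$. This gives the familiar estimate (cf. [P, §2.1])
$$
d^2(x_s,y)\le d^2(x,y)+2s\big(f(x)-f(y)\big)+s^2L_f^2(x).\tag{2}
$$
Moreover,
$$\frac{d^+}{ds}f(x_s)=L_f^2(x_s).\tag{3}$$
It suffices to check this at $s=0$, with $L_f(x)>0$. The function $\psi(s)=sL_f^2(x)-f(x_s)+f(x)$ is nonnegative and Lipschitz. Take a geodesic from $x$ on which $f$ has slope $\ell>0$, and let $y$ be its point at distance $\ell s$. Then (1) gives $2\int_0^s\psi\le(L_f^2(x)-\ell^2)s^2$ for small $s$. Thus $\int_0^s\psi=o(s^2)$, and so $\psi(s)=o(s)$.

For points $p,q$ and $0<t<1$, put
$$E_t(z)=(1-t)d^2(z,p)+t\,d^2(z,q)-t(1-t)d^2(p,q).$$
This function is nonnegative. It vanishes exactly at the points $\gamma(t)$ of geodesics $\gamma:[0,1]\to X$ from $p$ to $q$. A superscript will indicate that it is computed with another distance.

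**Lemma 1.** *Let $F$ be a 1-Lipschitz affine map from $X$ to a Hilbert space. Then*
$$E_t(z)\ge|F(z)-(1-t)F(p)-tF(q)|^2,\tag{4}$$
*and $\rho(x,y)=\sqrt{d^2(x,y)-|F(x)-F(y)|^2}$ is a pseudometric.*

*Proof.* Choose a unit vector $h$ so that, for $f=\langle F,h\rangle$, the number $s=(1-t)f(p)+tf(q)-f(z)$ equals the norm appearing in (4). By (2),
$$0\le E_t(z_s)\le E_t(z)-2s^2+s^2.$$
This proves (4). The difference of the two sides of (4) is $E_t^\rho(z)$. Therefore
$$\rho^2(p,q)\le\frac{\rho^2(z,p)}t+\frac{\rho^2(z,q)}{1-t}.$$
Taking the infimum over $t$ gives the triangle inequality. ∎

**Lemma 2.** *For $f\in\mathcal A$, the function $L_f$ is constant on the interior of each geodesic. The set*
$$R_f=\{x:L_f(x)=L_{-f}(x)=\|f\|\}$$
*is a dense $G_\delta$ and contains every geodesic between two of its points.*

*Proof.* Apply (2) first to $x$ and then to $y$. Using (3), as $s\to0$,
$$d^2(x_s,y_s)\le d^2(x,y)+s^2\big(L_f^2(y)-L_f^2(x)\big)+o(s^2).$$
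We may also use the opposite order, so
$$d^2(x_s,y_s)\le d^2(x,y)-s^2|L_f^2(y)-L_f^2(x)|+o(s^2).\tag{5}$$

Let $\gamma:[0,1]\to X$ be a geodesic from $p$ to $q$, and let $0<a<b<1$. Divide $\gamma|_{[a,b]}$ into $N$ equal parts by points $x^0,\dots,x^N$. By Cauchy–Schwarz,
$$
d^2(p,q)\le\frac{d^2(p,x^0_s)}a+\frac N{b-a}\sum_{j=0}^{N-1}d^2(x_s^j,x_s^{j+1})+\frac{d^2(x_s^N,q)}{1-b},
$$
with equality at $s=0$. Estimate the outer terms by (2) and the sum by (5). The terms linear in $s$ cancel because $f\circ\gamma$ is affine. Dividing by $s^2$ and letting $s\to0$ yields
$$
\frac N{b-a}\,\big|L_f^2(\gamma(b))-L_f^2(\gamma(a))\big|\le\|f\|^2\Big(\frac1a+\frac1{1-b}\Big).
$$
Letting $N\to\infty$ proves constancy.

By lower semicontinuity, the interior value is at least the value at either endpoint. Hence the open sets $\{L_{\pm f}>\|f\|-1/j\}$ are dense. Both assertions about $R_f$ follow, using Baire's theorem as in [LySc]. ∎

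**Lemma 3.** *$\mathcal A$ is a Hilbert space.*

*Proof.* Let $V$ be the span of $f,g\in\mathcal A$. By Lemma 2 there is a point $x$ with $L_h(x)=\|h\|$ for a countable dense set of $h\in V$, and hence for all $h\in V$. Let $x^h_s$ be its $h$-flow. Along a fixed ultrafilter converging to $s=0^+$, define
$$J_h(k)=\lim\frac{k(x_s^h)-k(x)}s,\qquad k\in V.$$
Then $J_h$ is linear, $\|J_h\|\le\|h\|$, and $J_h(h)=\|h\|^2$. So $J_h$ is a subgradient of $\frac12\|\cdot\|^2$ at $h$.

Apply (1) successively to $x_s^h$ and $x_s^k$ on short time intervals. Almost everywhere,
$$\frac d{ds}d^2(x_s^h,x_s^k)\le2\big((h-k)(x_s^h)-(h-k)(x_s^k)\big)\le2\|h-k\|\,d(x_s^h,x_s^k).$$
Hence $d(x_s^h,x_s^k)\le s\|h-k\|$ and $\|J_h-J_k\|\le\|h-k\|$.

It follows that $t\mapsto\frac12\|f+tg\|^2$ has a $\|g\|^2$-Lipschitz derivative. Thus
$$\|f+g\|^2+\|f-g\|^2\le2\|f\|^2+2\|g\|^2.$$
Replacing $(f,g)$ by $(f+g,f-g)$ gives the reverse inequality. ∎

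**Proof of Theorem A.** Put $H=\mathcal A$, fix $o\in X$, and define $F$ by $\langle F(x),f\rangle=f(x)-f(o)$. This map is affine and 1-Lipschitz. Let $\pi:X\to Y$ be the metric quotient of the pseudometric in Lemma 1. Then $(\pi,F)$ is isometric. The map $\pi$ sends geodesics to geodesics, so $Y$ is geodesic. Property (a) and the first part of (b) hold by construction, and (d) follows from Lemma 2.

Let $g$ be Lipschitz and affine on $Y$. If it is nonconstant, normalize $f=g\circ\pi$ to have norm 1. Then $\rho^2(x,y)\le d^2(x,y)-|f(x)-f(y)|^2$. Pairs with $|f(x)-f(y)|/d(x,y)\to1$ contradict the Lipschitz property of $g$. This proves (b).

An isometry $\varphi$ of $X$ induces the orthogonal map $Uf=f\circ\varphi^{-1}$ of $H$, and $F\circ\varphi=UF+F(\varphi o)$. So $\varphi$ preserves $\rho$ and extends to $Y\times H$.

For uniqueness in (c), let an isometry $\Phi$ of $Y\times H$ fix $i(X)$ pointwise. By (b), a Lipschitz affine function on $Y\times H$ depends only on the $H$-coordinate. By (d), it is determined by its restriction to $i(X)$. Thus $\Phi$ preserves all these functions, and $\Phi(y,h)=(\Phi_h(y),h)$. Preservation of the distance between $(y,h)$ and $(y,h')$ shows that $\Phi_h$ is independent of $h$. By (a) it is the identity.

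Finally, let $(\pi',F'):X\to Y'\times H'$ be another such embedding. By (b) and (d), $h\mapsto\langle F',h\rangle$ is a linear isometry of $H'$ onto $\mathcal A$. It identifies $F'-F'(o)$ with $F$. Then (a) identifies $Y'$ with $Y$. ∎

## 4. The curvature bound

The main step is the following.

**Proposition 4.** *Let $X$ be an Alexandrov space of curvature $\ge\kappa$, with $\kappa<0$. Let $f$ be affine with $\|f\|=1$, and let $0\le\lambda<1$. Then*
$$|xy|=\sqrt{d^2(x,y)-\lambda^2(f(x)-f(y))^2}$$
*defines an Alexandrov space $W$ of curvature $\ge\kappa$, with the same geodesics as $X$.*

During its proof, write $\rho^2(x,y)=d^2(x,y)-(f(x)-f(y))^2$, $R=R_f$ and $E=E_{1/2}$.

### 4.1. A second-order estimate in $X$

The next lemma says that the direction of the gradient of $f$ contributes no negative curvature.

**Lemma 5.** *Consider a sequence of geodesics $[pq]$ in $X$, of lengths $2b$ converging to a positive number, whose midpoints $m$ converge to a point of $R$. Let $z$ be points with $\varepsilon=d(z,m)\to0$. Then*
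$$E(z)-d^2(z,m)\le\frac{|\kappa|b^2}3\rho^2(z,m)+o(\varepsilon^2).$$

*Proof.* Apply hinge comparison to the two adjacent angles at $m$, and use $u\coth u\le1+u^2/3$. For $d(w,m)=O(\varepsilon)$ this gives
$$E(w)\le\Big(1+\frac{|\kappa|b^2}3\Big)d^2(w,m)+O(\varepsilon^3).\tag{6}$$

In particular $d(w,p)+d(w,q)-2b=O(\varepsilon^2)$. So the angle at $w$ between geodesics to $p$ and $q$ is at least $\pi-O(\varepsilon)$. Any third geodesic from $w$ makes angles with these two whose sum is at most $\pi+O(\varepsilon)$. Since $d(w,p)-d(w,q)=O(\varepsilon)$, the first variation inequality bounds the right derivative of $E$ along that geodesic, at unit speed, by $O(\varepsilon)$. Therefore $E$ is $O(\varepsilon)$-Lipschitz on $B_{4\varepsilon}(m)$.

We may assume $f(m)=0$ and $s=f(z)\in[0,\varepsilon]$. Flow $z$ for time $s$ by $-f$ to obtain $z'$. Then flow $z'$ for time $s$ by $f$ to obtain $z''$. By lower semicontinuity, $L_{\pm f}=1-o(1)$ along both curves. Hence (1) and (3) give, uniformly in $y$,
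$$
\begin{aligned}
d^2(z',y)&\le d^2(z,y)-s^2+2sf(y)+o(\varepsilon^2),\\
d^2(z'',y)&\le d^2(z',y)+s^2-2sf(y)+o(\varepsilon^2).
\end{aligned}
$$
Adding them with $y=z$ shows $d(z'',z)=o(\varepsilon)$. Thus $E(z)=E(z'')+o(\varepsilon^2)$.

The second inequality with $y=p,q$ gives $E(z'')\le E(z')+s^2+o(\varepsilon^2)$. The first with $y=m$ gives $d^2(z',m)\le\rho^2(z,m)+o(\varepsilon^2)$. Now apply (6) to $z'$ and use $\rho^2(z,m)+s^2=d^2(z,m)$. ∎

### 4.2. A preliminary curvature bound

We have $|xy|^2=(1-\lambda^2)d^2(x,y)+\lambda^2\rho^2(x,y)$. By Lemma 1, $W$ is a complete metric space, bi-Lipschitz to $X$. Also $(1-\lambda^2)E_t\le E_t^W\le E_t$, so $W$ and $X$ have the same geodesics.

For a point $z$ and a geodesic $\gamma$ of speed $v$, put
$$r=d(z,\gamma),\qquad u=r^2/2,\qquad M=\begin{pmatrix}2u&u'\\u'&v^2\end{pmatrix}.$$
The differential inequality for curvature $\ge-k^2$ can be rewritten as
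$$u''-v^2\le\frac{kr\coth(kr)-1}{r^2}\det M.$$
The coefficient is at most $k^2/3$ and tends to $k^2/3$ as $r\to0$.

Since $f$ is affine, $u''-v^2$ is the same in $X$ and in $W$. The matrices $M^X$ and $M^\rho$ are positive semidefinite by the triangle inequality, and $M^W=(1-\lambda^2)M^X+\lambda^2M^\rho$. Hence $\det M^X\le(1-\lambda^2)^{-2}\det M^W$. So $W$ has curvature $\ge2\kappa/(1-\lambda^2)^2$ locally, and therefore globally.

Suppose that Proposition 4 fails. The four-point condition is closed in $\kappa$, so $W$ has an optimal lower curvature bound, which is less than $\kappa$. Rescaling $d$ and $f$ together, we may assume:

> The optimal lower curvature bound of $W$ is $-1$, and $-1<\kappa<0$.

### 4.3. Mean value inequalities for hinges

Lengths and angles are now measured in $W$. A hinge $T=(x;p,q)$ consists of geodesics $[xp]$ and $[xq]$, of lengths $a,b>0$. Let $\alpha$ be its angle and $\tilde\alpha$ its comparison angle in curvature $-1$. Put
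$$
D(T)=a+b,\qquad \Lambda(\alpha)=\log\tan\frac\alpha2,\qquad
\delta(T)=\min\Big\{1,\frac{\Lambda(\alpha)-\Lambda(\tilde\alpha)}{ab}\Big\}\ge0.
$$
Here $\Lambda(\pi)=\infty$, and we set $\delta(T)=1$ if $\tilde\alpha\in\{0,\pi\}$. Note that $\cos\alpha=-\tanh\Lambda(\alpha)$ and $\sin\alpha=1/\cosh\Lambda(\alpha)$. In this section $C$ denotes varying absolute constants.

**Lemma 6.** *Suppose $\delta(T)<1$ and $D=D(T)\le1$. Let $p_s,q_t$ be the points of the legs at distances $sa,tb$ from $x$, where $0<s,t\le1$. Choose the geodesics $[p_sq_t]$ arbitrarily. For an absolute constant $C_0>0$,*
$$\delta(x;p_s,q_t)\le\frac{\delta(T)}{st},\tag{7}$$
$$\int_0^1\delta(p_s;x,q)\,ds\le\delta(T)+C_0D^2,\tag{8}$$
$$\int_0^1\big[\delta(p_s;x,q_s)+\delta(q_s;x,p_s)\big]\,s\,ds\le\delta(T)+C_0D^2.\tag{9}$$
*Legs ending at $x$ are subsegments of the given legs. The integrals are upper integrals.*

*Proof.* The comparison angle $\beta$ at $x$ of the triangle $xp_sq_t$ lies in $[\tilde\alpha,\alpha]\subset(0,\pi)$. This proves (7) and shows that all these triangles are nondegenerate.

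Let $t=1$ or $t=s$, and differentiate with respect to $s$. Write $A=sa$, $B=tb$, $c=|p_sq_t|$. Let $\alpha_p,\alpha_q$ be the angles at $p_s,q_t$, and let $\delta_p,\delta_q$ be the values of $\delta$ at the corresponding hinges. Almost everywhere, the first variation inequality and the cosine law give
$$\dot c\le\dot A\cos\alpha_p+\dot B\cos\alpha_q,$$
$$\dot c=\dot A\cos\tilde\alpha_p+\dot B\cos\tilde\alpha_q+\dot\beta\,\frac{\sinh A\sinh B\sin\beta}{\sinh c}.$$
By the sine law,
$$
-\frac d{ds}\Lambda(\beta)\ge
\frac{\cos\tilde\alpha_p-\cos\alpha_p}{\sin^2\tilde\alpha_p}\,\frac{\dot A\sinh B}{\sinh A\sinh c}
+\frac{\cos\tilde\alpha_q-\cos\alpha_q}{\sin^2\tilde\alpha_q}\,\frac{\dot B\sinh A}{\sinh B\sinh c}.
$$
Since $\cosh(\Lambda+u)\le e^u\cosh\Lambda$ for $u\ge0$,
$$\frac{\cos\tilde\alpha_p-\cos\alpha_p}{\sin^2\tilde\alpha_p}\ge\int_0^{\delta_pAc}e^{-2u}du\ge\delta_pAc\,(1-Ac),$$
and similarly at $q_t$. Consequently,
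$$-\frac d{ds}\Lambda(\beta)\ge(\delta_p-C_0D^2)\dot AB+(\delta_q-C_0D^2)A\dot B.$$
The total decrease of $\Lambda(\beta)$ is at most $\delta(T)ab$. Integration proves (8) and (9). ∎

### 4.4. Changing the shape of an almost extremal hinge

Call a sequence of hinges in $R$ *extremal* if $D\to0$ and $\delta\to0$. We suppress the index and discard initial terms when necessary. By Lemma 2, all the constructions below stay in $R$.

**Step 1. An extremal sequence exists.**

Consider a nondegenerate triangle with sides $a,b,c$ and $a+b\le1$. Let $\tilde\alpha_K$ be its comparison angle opposite $c$ in curvature $K\in[-1,0]$. Let $\operatorname{sn}_K$ be the model sine, and put
$$\psi(u)=\partial_K\log\frac{\operatorname{sn}_K(u/2)}{u/2},\qquad g(u)=\psi(c+u)+\psi(c-u).$$
The half-angle formula gives $2\partial_K\Lambda(\tilde\alpha_K)=g(a-b)-g(a+b)$. The function $g$ is even and $|g''|\le C$ on $[-1,1]$. Hence $|\partial_K\Lambda(\tilde\alpha_K)|\le Cab$.

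If there is no extremal sequence, then $\delta$ has a positive lower bound on all sufficiently small hinges in $R$. So for some fixed $K>-1$ they all satisfy $\alpha\ge\tilde\alpha_K$. This includes degenerate hinges, whose comparison angles do not depend on $K$.

The four-point condition for $K$ follows for small quadruples in $R$, and by density for those in $W$. Globalization contradicts the optimality of $-1$.

**Step 2. There is an extremal sequence of hinges with $f(p)=f(q)$.**

Call such hinges *level*. Start with any extremal sequence. For each hinge, normalize $f(x)=0$ and $|f(q)|\le|f(p)|$. If $f(p)=0$, it is already level.

Otherwise halve $[xq]$, using (7), so that $|f(q)|\le|f(p)|/2$. By (8), choose $s\in[3/4,1)$ so that the hinges $(p_s;x,q)$ are extremal. The increments of $f$ along their legs have ratio
$$\frac{f(q)-sf(p)}{-sf(p)}\in[1/3,5/3].$$
Shortening one leg to at least a third of its length makes the increments equal. By (7) the sequence remains extremal.

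**Step 3. There is an extremal sequence of level hinges with $r(T):=\max(a,b)/|pq|<5$.**

For $\eta>0$ put $\Psi=\delta+D+\eta r$. Let $T$ be level, with $r=r(T)\ge5$ and with $\Psi(T)$ below a sufficiently small absolute constant. We construct a level hinge $T'$ with $\Psi(T')\le\Psi(T)-\eta$. Write $D=D(T)$.

The measure $s\,ds$ on two copies of $(0,1)$ has mass 1, and the mean of $s$ is $2/3$. By (9), after possibly interchanging $p$ and $q$, some $T_1=(p_s;x,q_s)$ satisfies
$$\delta(T_1)+sD\le\delta(T)+2C_0D^2+\tfrac23D.$$
In particular $\delta(T_1)<1$. Also $D(T_1)\le2D$.

Let $x_t\in[p_sx]$ be at distance $tsa$ from $p_s$. By (8) applied to $T_1$, some $T'=(x_t;p_s,q_s)$ satisfies
$$\delta(T')+\tfrac65\eta rt\le\delta(T_1)+5C_0D^2+\tfrac35\eta r.$$
This hinge is level, because $f(p_s)=f(q_s)$. The triangle inequality gives $D(T')\le sD$. For small $D$, angle monotonicity gives
$$|p_sq_s|\ge\tfrac56s|pq|,\tag{10}$$
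and therefore $r(T')\le1+\frac65tr$. Combining these estimates,
$$\Psi(T')\le\delta(T)+7C_0D^2+\tfrac23D+\eta\big(1+\tfrac35r\big)\le\Psi(T)-\eta.$$

For each hinge $T$ from Step 2, fix $\eta=D(T)/r(T)$ and iterate this construction. Since $\Psi\ge0$, after finitely many steps we reach a level hinge with $r<5$. Its value of $\delta+D$ is at most the initial value $\Psi(T)=\delta(T)+2D(T)$. This proves Step 3.

**Step 4. There is an extremal sequence with**
$$\sup_{y\in[xp]}\frac{d(y,q)}{|yq|}\longrightarrow1.\tag{11}$$

Apply (9) and (10) to the sequence from Step 3, and rename the vertices. We obtain an extremal sequence with $f(x)=f(q)$ and $|xp|\le6|xq|$. Multiply the length of $[xp]$ by $\sqrt{\delta+D}$. By (7) the sequence stays extremal, and now $|xp|/|xq|\to0$. For $y\in[xp]$,
$$|f(y)-f(q)|\le(1-\lambda^2)^{-1/2}|xp|.$$
This implies (11).

### 4.5. Proof of Proposition 4

Fix a sufficiently late hinge $T=(x;p,q)$ from Step 4. Write $\delta=\delta(T)$ and $\tau=\delta+D(T)^2$. We first find arbitrarily thin, almost extremal hinges along one fixed geodesic.

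Parametrize $[xp]$ by arclength as $\gamma$, and put $h(t)=\cosh|q\gamma(t)|$. Then $\nu=h-h''$ is a nonnegative measure on $(0,a)$. By angle monotonicity, $h'(0+)=-\sinh b\cos\beta_0$ for some $\beta_0\in[\tilde\alpha,\alpha]$. Solving the differential equation gives
$$\int_{(0,a)}\sinh(a-t)\,d\nu(t)=\sinh a\sinh b\,(\cos\tilde\alpha-\cos\beta_0).$$
On $[\tilde\alpha,\alpha]$, the function $\Lambda$ varies by $\delta ab\le1/4$, so $\sin^2$ varies by a factor of at most 2. With $P=b^2\sin^2\tilde\alpha>0$ we obtain
$$\nu((0,a/2))\le C\delta aP.$$

Put $Q=h^2-1-h'^2$. Then $Q(0+)\ge P/2$ and $dQ=(h'_++h'_-)\,d\nu$. As $\delta$ is small, $Q\ge P/4$ on $(0,a/2)$. We can therefore choose $t\in(0,a/2)$ at which $h$ has a second-order Taylor expansion and
$$h(t)-h''(t)\le C\delta\,Q(t).$$

Set $y=\gamma(t)$ and $y_\varepsilon=\gamma(t+\varepsilon)$, and fix a geodesic $[yq]$. Let $\theta$ and $\tilde\theta_\varepsilon$ be the angle and the comparison angle of $(y;y_\varepsilon,q)$. The first variation inequality in both directions gives $h'(t)=-\sinh|yq|\cos\theta$. Hence $Q(t)=\sinh^2|yq|\sin^2\theta$, and
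$$\sinh\varepsilon\,\sinh|yq|\,(\cos\tilde\theta_\varepsilon-\cos\theta)=\tfrac12\big(h(t)-h''(t)\big)\varepsilon^2+o(\varepsilon^2).$$
Since $d\Lambda=-d(\cos\theta)/\sin^2\theta$, it follows that $\delta(y;y_\varepsilon,q)\le C\tau$ for all small $\varepsilon$.

By (8), there is $q_\varepsilon\in[yq]$ with
$$2\ell:=|yq_\varepsilon|\ge|yq|/2,\qquad\delta(q_\varepsilon;y,y_\varepsilon)\le C\tau.$$
Let $m\in[q_\varepsilon y]$ and $z\in[q_\varepsilon y_\varepsilon]$ be at distance $\ell$ from $q_\varepsilon$. By (7), $\delta(q_\varepsilon;y,z)\le C\tau<1$.

Pass to a sequence $\varepsilon\to0$ along which $\ell\to\ell_0>0$. Then $m$ converges to a point of $[yq]\subset R$.

Let $\omega$ and $\tilde\omega$ be the angle and the comparison angle of $(q_\varepsilon;y,z)$. The hinge $(q_\varepsilon;y,y_\varepsilon)$ has $\delta<1$, and its comparison angle tends to zero. Thus $0<\omega\to0$, and
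$$\tilde\omega\ge\big(e^{-C\tau\ell^2}-o(1)\big)\,\omega.$$
Put $w=\omega\sinh\ell$. Hinge comparison gives $|zm|\le w$. The cosine law reads
$$\cosh|zy|=\cosh\ell+\sinh2\ell\,\sinh\ell\,(1-\cos\tilde\omega).$$
Computing $E^W$ with respect to the endpoints $q_\varepsilon,y$, we get
$$E^W(z)=\tfrac12\big(|zy|^2-\ell^2\big)\ge\big(e^{-C\tau\ell^2}\ell\coth\ell-o(1)\big)w^2.\tag{12}$$

On the other hand, since $f$ is affine,
$$E^W(z)-|zm|^2=E(z)-d^2(z,m).$$
The geodesic $[q_\varepsilon y]$ has $d$-length $2\sigma\ell$, where $\sigma=d(y,q)/|yq|$. Lemma 5 and $\rho(z,m)\le|zm|\le w$ give
$$E^W(z)\le\Big(1+\frac{|\kappa|\sigma^2\ell^2}3+o(1)\Big)w^2.\tag{13}$$
Comparing (12) and (13),
$$e^{-C\tau\ell_0^2}\,\ell_0\coth\ell_0\le1+\frac{|\kappa|\sigma^2\ell_0^2}3.$$

Now let $T$ run through the extremal sequence. Then $\tau\to0$ and $\ell_0\to0$, and $\sigma\to1$ by (11). Subtracting 1 and dividing by $\ell_0^2$ gives $1/3\le|\kappa|/3$ in the limit. This contradicts $-1<\kappa<0$. ∎

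### 4.6. Proof of Theorem B

Suppose first that $\kappa<0$. Take four points of $X$ with distinct images in $Y$. Choose orthonormal $f_1,\dots,f_N\in H=\mathcal A$ whose span contains their images under $F$. For $0<\lambda<1$ put
$$d_j^2(x,y)=d^2(x,y)-\lambda^2\sum_{l\le j}(f_l(x)-f_l(y))^2.$$
By Bessel's inequality, $\lambda f_{j+1}$ is $\lambda$-Lipschitz for $d_j$. Proposition 4 shows inductively that each $d_j$ is an Alexandrov metric of curvature $\ge\kappa$, with the same geodesics as $d$.

As $\lambda\to1$, the $d_N$-distances between the four points converge to their distances in $Y$. So the four-point condition holds in $Y$ and in its completion. The completion is a length space because $Y$ is geodesic. The case $\kappa=0$ follows by letting the bound increase to zero.

Let $\kappa>0$. If $H=0$, then $Y=X$. Otherwise take $\|f\|=1$ and a short geodesic $[pq]\subset R_f$ of length $2b>0$, with midpoint $m$. Choose $z\to m$ with $(f(z)-f(m))/d(z,m)\to1$. Let $\theta$ be the angle between $[mz]$ and $[mq]$. By (4) and hinge comparison,
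$$1-o(1)\le\frac{E(z)}{d^2(z,m)}\le\cos^2\theta+\sqrt\kappa\,b\cot(\sqrt\kappa\,b)\sin^2\theta+o(1).$$
Thus $\sin\theta\to0$. So $z$ is within $o(d(z,m))$ of $[pq]$, and $f$ has slope $\pm1$ on $[pq]$. The same then holds on every nonconstant geodesic in $R_f$. By density, $f$ preserves distances. Hence $Y$ is a point. ∎

## 5. Convex sets and automatic continuity

Let $X$ be an $n$-dimensional Alexandrov space, $1\le n<\infty$. We may assume $\kappa=-1$. Write $\mu=\mathcal H^n$, regarded as an outer measure. The space $X$ is proper, $\mu$ is locally doubling, and $\mu(B_r(x))=O(r^n)$ as $r\to0$ [BGP].

Let $c_q(x,t)$ be the point at distance $t\,d(q,x)$ from $q$ on a chosen geodesic $[qx]$. Angle monotonicity gives
$$d(c_q(x,t),c_q(x',t))\ge c\,t\,d(x,x'),\tag{14}$$
where $c>0$ is uniform for $q,x,x'$ in a bounded set.

Let $U_q$ be the set of interior points of nonconstant geodesics starting at $q$. It has full measure by Otsu and Shioya [OS]. For $x\in U_q$ the geodesic $[qx]$ is unique. The set $U_q$ is the union of the compact sets $U_{q,j}$ of points $x$ such that $1/j\le d(q,x)\le j$ and $[qx]$ extends as a geodesic by length $1/j$. Put $I=[1/3,2/3]$.

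**Lemma 7.** *The map $c_q$ is Lipschitz on $U_{q,j}\times I$.*

*Proof.* It suffices to fix $t$ and consider $x,x'\in U_{q,j}$ at small distance $\varepsilon$. Let $p,p'$ be the endpoints of the extensions, and put $y=c_q(x,t)$, $y'=c_q(x',t)$. All implicit constants depend only on $j$.

Hinge comparison at $x'\in[y'p']$ gives
$$d(y',x)+d(x,p')\le d(y',p')+O(\varepsilon^2).$$
Since $d(x,p')\ge d(q,p')-d(q,x)$, we get $d(y',x)\le d(q,x)-d(q,y')+O(\varepsilon^2)$. Together with $d(y',p)\ge d(q,p)-d(q,y')$, this yields
$$d(y',x)+d(x,p)-d(y',p)=O(\varepsilon^2).$$
So the angle between $[xy']$ and $[xp]$ is $\pi-O(\varepsilon)$, and the angle between $[xy']$ and $[xy]$ is $O(\varepsilon)$. The lengths of the last two geodesics differ by at most $2\varepsilon$. Hinge comparison gives $d(y,y')=O(\varepsilon)$. ∎

**Lemma 8.** *If $S$ is convex and $\mu(S)>0$, then $\mu(\bar S\setminus S)=0$.*

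*Proof.* Choose a countable dense set $Q\subset S$. Define $G_0=\bigcap_{q\in Q}U_q$ and
$$G_{j+1}=\{x\in G_j:\ c_q(x,t)\in G_j\text{ for all }q\in Q\text{ and almost all }t\in I\}.$$
By (14), preimages of null sets under $c_q(\cdot,t)$ are null. By Fubini's theorem, each $G_j$ is a Borel set of full measure. So is $G=\bigcap G_j$. For $x\in G$ and $q\in Q$, we have $c_q(x,t)\in G$ for almost every $t\in I$.

We claim that for $k=1,\dots,n$ there is a bi-Lipschitz embedding $\phi:K\to S\cap G$ of a compact set $K\subset\mathbb R^k$ of positive measure. Since $\mu(S)>0$, there is a point $x\in S\cap G$. For $k=1$, restrict $c_q(x,\cdot)$ to a suitable compact subset of $I$. Suppose now that $\phi$ is given and $k<n$.

*Finding a transverse vertex.* By the theorems of Rademacher and Kirchheim [K], almost every $a\in K$ is a density point with the following two properties. There is a norm $\|\cdot\|_a$ such that
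$$d(\phi(b),\phi(b'))=\|b-b'\|_a+o(|b-a|+|b'-a|).$$
Each function $d(q,\phi(\cdot))$, $q\in Q$, has a differential $\ell_q$ at $a$, of dual norm at most 1.

At such a point $a$, some $\ell_q$ has norm less than 1. Suppose otherwise. Put $x=\phi(a)$, and for each $q\in Q$ choose $v_q$ with
$$\|v_q\|_a=-\ell_q(v_q)=d(x,q).$$
Choose $b_s=a+sv_q+o(s)$ in $K$, and put $z_s=\phi(b_s)$. Then
$$d(x,z_s)=s\,d(x,q)+o(s),\qquad d(q,z_s)=(1-s)d(x,q)+o(s).$$
Extend $[qx]$ to a point $p$. The triangle inequality gives $d(p,z_s)\ge d(p,x)+d(x,z_s)-o(s)$. Thus the angle between $[xz_s]$ and $[xp]$ tends to $\pi$, and the angle with $[xq]$ tends to zero. Hence $d(z_s,c_x(q,s))=o(s)$.

By (14), for $q,q'$ in a bounded subset of $Q$,
$$\|v_q-v_{q'}\|_a=\lim_{s\to0}\frac{d(c_x(q,s),c_x(q',s))}s\ge c\,d(q,q').$$
The closure of each bounded subset of $Q$ is therefore a Lipschitz image of a compact subset of $\mathbb R^k$. This contradicts $\mu(\bar S)>0$.

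By countable decomposition, we may now shrink $K$, keeping it compact and of positive measure, so that for some $q\in Q$, $j\in\mathbb N$ and $\theta<1$ we have $\phi(K)\subset U_{q,j}$ and
$$|d(q,\phi(a))-d(q,\phi(b))|\le\theta\,d(\phi(a),\phi(b))\qquad(a,b\in K).\tag{15}$$

*Taking the cone.* The map $\Phi(a,t)=c_q(\phi(a),t)$ on $K\times I$ takes values in $S$, by uniqueness of the geodesics. It is Lipschitz by Lemma 7. By (15), the comparison angle at $q$ between $\phi(a)$ and $\phi(b)$ is at least a positive constant times $|a-b|$. Angle monotonicity gives
$$d(\Phi(a,t),\Phi(b,t'))\ge c'|a-b|$$
with $c'>0$. Since $t=d(q,\Phi(a,t))/d(q,\phi(a))$, the map $\Phi$ is bi-Lipschitz. It sends almost every point into $G$. Restricting it to a suitable compact set completes the induction.

*Conclusion.* For $k=n$ we obtain a compact set $A\subset S\cap G$ with $\mu(A)>0$. We finish with the density argument of [LaSt, Lemma 3.1]. The set
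$$B=\bigcup_{q\in Q}\ \bigcup_{t\in\mathbb Q\cap(0,1)}c_q(A,t)\subset S$$
is $\sigma$-compact, since unique geodesics in a proper space depend continuously on their endpoints.

Given $y\in\bar S$ and small $r$, choose $q\in Q\cap B_{r/2}(y)$ and a rational $t$ comparable to $r$ with $c_q(A,t)\subset B_r(y)$. By (14), $\mu(B\cap B_r(y))\ge c_yr^n$ with $c_y>0$. So $B$ has positive lower density at every point of $\bar S$. The Lebesgue density theorem gives $\mu(\bar S\setminus B)=0$. ∎

**Proof of Theorem C.** Lemma 8 proves the statement about convex sets. Let $f$ be any affine function. We show that its level sets are closed; it suffices to treat $\{f=0\}$.

The closure $Z$ of this set is convex, by properness, and hence is a finite-dimensional Alexandrov space. We may assume that it has more than one point, and we use its own Hausdorff measure. The sets
$$Z_s=\{z\in Z:|f(z)|\le s\},\qquad s\ge0,$$
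are convex and dense in $Z$. By Lemma 8, each is null or has full measure. They exhaust $Z$, so one of them has positive measure. Contracting it towards a zero of $f$ and using (14), we see that every $Z_s$ with $s>0$ has positive, hence full, measure. Thus $Z_0$ has full measure.

If $x\in Z$ and $f(x)\ne0$, then $c_x(Z_0,1/2)$, formed in $Z$, has positive outer measure and is disjoint from $Z_0$. This is impossible. So all level sets are closed.

If $f$ were discontinuous at $x$, there would be points $x_j\to x$ and a number $t$ strictly between $f(x)$ and every $f(x_j)$. Each geodesic $[xx_j]$ meets $\{f=t\}$, contradicting closedness. Hence $f$ is continuous. By [LaSt, Theorem 1.2], it is Lipschitz. ∎
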